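\documentclass[final,3p,times,12pt]{elsarticle}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb R}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\begin{frontmatter}

\title{Mirror graphs and finite Coxeter groups: a short proof of Marc's characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marc proved that three classes of graphs coincide: mirror graphs, Cayley graphs of finite Coxeter groups, and tope graphs of reflection arrangements. We give a short proof of this theorem. The passage from a mirror graph to a Coxeter group is made directly from the definitions and rests on a single identity for distances. It needs no theory of partial cubes, no convex cycles, no topology, and no characterization of Coxeter groups other than their presentation.
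\end{abstract}

\end{frontmatter}

\section{Introduction and preliminaries}

Let $G$ be a simple, connected graph. We say that an automorphism of $G$ \emph{flips} an edge if it exchanges its two ends. Following Bre\v{s}ar, Klav\v{z}ar, Lipovec, and Mohar \cite{BKLM}, we call $G$ a \emph{mirror graph} if its edges can be partitioned into classes $E_1,\ldots,E_k$ for which there are automorphisms $\alpha_1,\ldots,\alpha_k$ with two properties:
\begin{enumerate}[(i)]
\item $\alpha_i$ flips every edge of $E_i$;
\item $G-E_i$ has exactly two components, and $\alpha_i$ maps one onto the other.
\end{enumerate}
The definition does not ask that the $\alpha_i$ be involutions, or that they be related to each other in any way. Nevertheless, Marc \cite[Theorem 2.8]{Marc} showed that mirror graphs are exactly the Cayley graphs of finite Coxeter groups, and hence exactly the tope graphs of reflection arrangements. Gadde and Jain \cite{GJ} have since applied his theorem to entanglement monotones.

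Marc's proof, the only one we know of, is a study of convex cycles. It starts from the isometric embedding of $G$ into a hypercube found in \cite{BKLM}. It uses chains of convex cycles, called traverses, to show that each $\alpha_i$ is unique. It then matches the convex cycles with the dihedral relations, and appeals to the simple connectivity of the complex of convex cycles to obtain both a free action and a presentation. The other closely related result is the description of Coxeter groups by \emph{reflection systems} on graphs, see Davis \cite[Section 3.2 and Theorem 3.3.4]{Davis} and its generalization by Genevois \cite{Genevois}. In a reflection system one is given a set of involutions, closed under conjugation, such that each edge is flipped by exactly one of them. For a mirror graph such a set has yet to be found, and after that Davis's argument still passes through the deletion and exchange conditions.

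In this paper we replace both stages by short arguments. First, an identity for distances (Lemma \ref{lem:fold}) shows that the image of a vertex under $\alpha_i$ is determined by the graph and the cut $E_i$, which gives uniqueness. Second, we let the abstract Coxeter group act on $G$ and show that it acts freely, by lowering the highest point of a walk. This gives the Cayley graph structure and the presentation in one step.

Several ingredients are not new, although we prove all of them. Reflecting a part of a path in order to shorten it is a standard device, and its use to find antipodal vertices is taken from \cite[Lemma 2.1]{Marc}. The uniqueness statement is \cite[Corollary 2.4]{Marc}; here only its proof is new. Lemma \ref{lem:dihedral} is a graph version of the familiar fact that a coset of a finite dihedral standard subgroup of a Coxeter group has a unique longest element. Moving walks across dihedral cycles is the idea behind the theorems of Matsumoto and Tits on words in Coxeter groups (see \cite[Section 3.4]{Davis}), and it is also used in \cite{Genevois}.

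We now fix the terminology. Graphs have at least one edge, $d$ is the shortest path distance, and groups act on the left. For an edge $ab$ put $W_{ab}=\{u : d(u,a)<d(u,b)\}$. Call an automorphism $\alpha$ of a connected graph a \emph{mirror automorphism} if the vertices can be partitioned into two \emph{sides} such that $\alpha$ exchanges the sides and flips every edge between them. Then $\alpha$ flips no other edge. We say that $\alpha$ \emph{separates} two vertices if they lie on different sides. This happens exactly when a walk between them uses edges flipped by $\alpha$ an odd number of times, so the sides are determined by $\alpha$. In a mirror graph each $\alpha_i$ is a mirror automorphism, whose sides are the components of $G-E_i$.

A \emph{Coxeter group} is a group $A=\langle S \mid (st)^{m_{st}}=1 \text{ for } s,t\in S\rangle$, where $m_{ss}=1$ and $m_{st}=m_{ts}\geq 2$ for $s\neq t$. Its \emph{Cayley graph} $\Cay(A,S)$ has vertex set $A$ and edges $\{g,gs\}$ for $g\in A$ and $s\in S$. A \emph{reflection arrangement} is a finite set of hyperplanes through the origin of $\R^n$ that is preserved by the orthogonal reflection $\sigma_H$ in each of its members $H$. Its \emph{chambers} are the components of the complement of the hyperplanes. They are the vertices of the \emph{tope graph}, in which two chambers are adjacent when exactly one hyperplane separates them.

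The only result we quote is the classical geometric realization of a finite Coxeter group. It is quoted in \cite{Marc} as well, and it plays no part in the passage from mirror graphs to Coxeter groups.

\begin{thm}[{see \cite[Sections 1.12, 5.4 and 6.4]{Humphreys} or \cite[Theorem 2.3.7]{OM}}]\label{thm:classical}
A finite Coxeter group $A$ with generators $S$ can be realized as a group of orthogonal maps of $\R^{|S|}$ so that the hyperplanes of the reflections in $A$ form a reflection arrangement, $A$ acts simply transitively on its chambers, and $S$ consists of the reflections in the walls of one chamber $C$. Thus $g\mapsto gC$ is an isomorphism from $\Cay(A,S)$ onto the tope graph.
\end{thm}

\section{Results}

Everything will be deduced from the following identity. The point is that its right-hand side depends on the sides of $\alpha$, but not otherwise on $\alpha$.

\begin{lem}\label{lem:fold}
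Let $X$ be a side of a mirror automorphism $\alpha$, and let $U$ be the set of vertices of $X$ with a neighbor outside $X$. For all $u,v\in X$,
\begin{equation}\label{eq:identity}
d(u,\alpha v)=1+\min_{a\in U}\bigl(d(u,a)+d(a,v)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:fold}
d(u,v)<d(u,\alpha v)\quad\text{whenever $\alpha$ does not separate $u$ and $v$.}
\end{equation}
\end{lem}

\begin{proof}
Every walk from $u$ to $\alpha v$ leaves $X$, so it steps from some $a\in U$ to $\alpha a$. The shortest walk with this step has length $d(u,a)+1+d(\alpha a,\alpha v)=d(u,a)+1+d(a,v)$. This proves \eqref{eq:identity}, and \eqref{eq:fold} follows by the triangle inequality.
\end{proof}

\begin{lem}\label{lem:unique}
A mirror graph is finite, and each of its edges is flipped by exactly one mirror automorphism.
\end{lem}

\begin{proof}
If a mirror automorphism flips $ab$, then its sides are $W_{ab}$ and $W_{ba}$, by \eqref{eq:fold} with $v=a$ and with $v=b$. Hence any two distinct vertices are separated by some $\alpha_i$, namely by one that flips the first edge of a shortest path between them. So a vertex is determined by the sides that contain it, and there are at most $2^k$ vertices.

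For a vertex $x$, let $\bar x$ be a vertex farthest from $x$. By \eqref{eq:fold}, every mirror automorphism separates $x$ and $\bar x$. Since a vertex is determined by its sides, $\bar x$ is unique and $\bar{\bar x}=x$.

Now let $\alpha$ and $\beta$ be mirror automorphisms that flip the same edge, and therefore have the same sides. Take any vertex $v$ and put $u=\overline{\alpha v}$. Both $u$ and $v$ lie on the side opposite to $\alpha v$, so \eqref{eq:identity} gives $d(u,\beta v)=d(u,\alpha v)$. But $\alpha v=\bar u$ is the only vertex at this distance from $u$. Thus $\beta v=\alpha v$.
\end{proof}

We write $\alpha_{ab}$ for the mirror automorphism that flips the edge $ab$.

\begin{cor}\label{cor:conj}
In a mirror graph $\alpha_{ab}^2=1$. For every automorphism $g$, the mirror automorphism that flips the edge $\{ga,gb\}$ is $g\alpha_{ab}g^{-1}$.
\end{cor}

\begin{proof}
Both $\alpha_{ab}^{-1}$ and $g\alpha_{ab}g^{-1}$ are mirror automorphisms, and they flip $ab$ and $\{ga,gb\}$, respectively. Apply Lemma \ref{lem:unique}.
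\end{proof}

Fix a vertex $v$ of a mirror graph $G$ and let $S=\{\alpha_{vw} : w \text{ is a neighbor of } v\}$. For every automorphism $g$, the map $s\mapsto gsv$ is a bijection from $S$ onto the set of neighbors of $gv$. By Corollary \ref{cor:conj}, the mirror automorphism of the edge $\{gv,gsv\}$ is $gsg^{-1}$.

\begin{lem}\label{lem:dihedral}
Let $s,t\in S$, possibly equal, and let $u$ be a vertex with $d(u,sv)\leq d(u,v)$ and $d(u,tv)\leq d(u,v)$. Then $d(u,cv)<d(u,v)$ for every $c\neq 1$ in the subgroup $\langle s,t\rangle$ of $\operatorname{Aut}(G)$.
\end{lem}

\begin{proof}
By \eqref{eq:fold}, both $s$ and $t$ separate $u$ and $v$. Let $c$ be any element of $\langle s,t\rangle$ that maximizes $d(u,cv)$. We must show that $c=1$, so suppose otherwise. Let $m$ be the order of $st$. After exchanging $s$ and $t$ if necessary, $c$ is an alternating product $sts\cdots$ of $l$ factors, where $1\leq l\leq m$. The mirror automorphisms of the edges of the walk $v,sv,stv,\ldots,cv$ are
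\[
s,\quad (st)s,\quad \ldots,\quad (st)^{l-1}s .
\]
As $l\leq m$, only the first of them equals $s$, so $s$ separates $v$ and $cv$. Therefore $s$ does not separate $u$ and $cv$, and \eqref{eq:fold} gives $d(u,cv)<d(u,scv)$. This contradicts the choice of $c$.
\end{proof}

\begin{thm}[Marc \cite{Marc}]\label{thm:main}
The following conditions on a graph $G$ are equivalent:
\begin{enumerate}[(i)]
\item $G$ is a mirror graph;
\item $G$ is isomorphic to the Cayley graph of a finite Coxeter group;
\item $G$ is isomorphic to the tope graph of a reflection arrangement.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $v$ and $S$ be as above, let $m_{st}$ be the order of $st$ in $\operatorname{Aut}(G)$, and form the abstract Coxeter group
\[
A=\langle S \mid (st)^{m_{st}}=1 \text{ for } s,t\in S\rangle .
\]
It acts on $G$, since its relations hold in $\operatorname{Aut}(G)$. The map $g\mapsto gv$ from $\Cay(A,S)$ to $G$ sends the neighbors of $g$ bijectively onto the neighbors of $gv$. It is therefore surjective, as $G$ is connected. If it is also injective, then it is an isomorphism, and $A$ is finite because $G$ is. So it remains to show that $gv=v$ implies $g=1$.

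Suppose that $gv=v$ and $g\neq 1$. Call $h(p)=d(v,pv)$ the \emph{height} of $p\in A$. Among the walks from $1$ to $g$ in $\Cay(A,S)$, choose one whose maximal height is as small as possible and, subject to this, is attained as few times as possible. Its ends have height $0$ and its second term has height $1$, so the maximum is attained at an inner term $p$. Let $ps$ and $pt$ be the terms before and after it, where $s,t\in S$, and put $m=m_{st}$. Since $(st)^m=1$ in $A$, we may replace the subwalk $ps,\,p,\,pt$ by
\[
ps,\quad pst,\quad psts,\quad \ldots,\quad p(st)^{m-1}s=pt .
\]
(For $s=t$ this is the single term $ps$.) Each of these terms has the form $pc$, where $c$ is either a conjugate of $s$ or $t$, or a power $(st)^j$ with $0<j<m$. In both cases $c$ acts on $G$ as a nontrivial element of $\langle s,t\rangle$.

Put $u=p^{-1}v$, so that $h(pc)=d(u,cv)$ for all $c\in A$. Since $h(ps)\leq h(p)$ and $h(pt)\leq h(p)$, Lemma \ref{lem:dihedral} shows that all the displayed terms have height less than $h(p)$. The walk has thus lost a term of maximal height and gained only lower ones, contrary to its choice.

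(ii) $\Rightarrow$ (iii). This is Theorem \ref{thm:classical}.

(iii) $\Rightarrow$ (i). For a hyperplane $H$ of the arrangement, let $E_H$ be the set of edges whose ends are separated by $H$. Every edge lies in exactly one such set. A generic segment between two chambers crosses the hyperplanes that separate them one at a time, and meets no others. Hence $G$ is connected, and $G-E_H$ has exactly two components, one for each half-space of $H$. The reflection $\sigma_H$ preserves the arrangement, so it induces an automorphism of $G$, which exchanges these components. Finally, if $CC'\in E_H$, then a segment from $C$ to $C'$ meets $H$ in a point $z$ that lies on no other hyperplane. The only chambers with $z$ in their closure are $C$ and $C'$. Since $\sigma_H$ fixes $z$ and exchanges the half-spaces, it flips $CC'$.
\end{proof}

The polynomial time recognition of these graphs, also due to Marc \cite{Marc}, can likewise be obtained without convex cycles. By the proof of Lemma \ref{lem:unique}, in a mirror graph the sides of $\alpha_{ab}$ are $W_{ab}$ and $W_{ba}$, and the image of a vertex $x$ is the only vertex whose distances to the vertices on the side of $x$ are those prescribed by \eqref{eq:identity}. The distance matrix of a finite connected graph therefore yields at most one candidate for the partition and its automorphisms, which can be tested against the definition.

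\end{document}
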